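\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Limit sets for viscous conservation laws]{On the $\omega$-limit sets of bounded solutions to 1-d scalar viscous convex conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B40, 35L65, 35K59, 37B20}
\keywords{viscous conservation laws, $\omega$-limit sets, shock mergers, chain recurrence}

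\begin{abstract}
We determine all possible $\omega$-limit sets, in the locally uniform topology, of bounded solutions to a one-dimensional scalar viscous conservation law with strictly convex flux. They are exactly the nonempty, compact, connected, invariant and chain recurrent sets of uniformly bounded entire solutions. This answers a question of Gallay and Scheel. In particular, one solution can approach every entire solution with values in a given interval. We also show that, up to time $T$, a bounded solution spends only a time $O(\log T)$ away from the stationary states, and that this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

We study the large time behavior of solutions to the Cauchy problem
\begin{align}
\p_t u+\p_x f(u)&=\p_x^2u,\quad x\in\R,\ t>0,\label{eq}\\
u(x,0)&=u_0(x),\quad x\in\R,\label{ic}
\end{align}
where $f$ is smooth, $f''>0$, and $u_0$ is an arbitrary function in $L^\infty(\R)$.

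This problem has a unique bounded solution $u(\cdot,t)=S_tu_0$. It is smooth for $t>0$, stays in any compact interval containing the values of $u_0$, and satisfies Oleinik's inequality
\begin{equation}\label{ole}
\p_xu(x,t)\le C/t,\quad t>0.
\end{equation}
Its behavior on bounded regions of space is recorded by the $\omega$-limit set
\[
\omega_0(u_0):=\{v:\ S_{t_n}u_0\to v\text{ in }L^\infty_{loc}(\R)\text{ for some }t_n\to+\infty\}.
\]
Each element of this set lies on a bounded entire solution, that is, a bounded solution of \eqref{eq} defined for all $t\in\R$. The basic examples are
\begin{itemize}
\item[(1)] the constants;
\item[(2)] the viscous shocks $\phi(x-st)$, which are stationary when $s=0$;
\item[(3)] the shock mergers, in which several shocks, far apart as $t\to-\infty$, combine into one; see Serre \cite{Se} and Gallay--Scheel \cite{GS}.
\end{itemize}

When the data have a simple structure at infinity, the solution approaches a single wave. We refer to Il'in--Oleinik \cite{IO} and Freist\"uhler--Serre \cite{FS} for integrable perturbations of a shock, to Xin--Yuan--Yuan \cite{XYY} for periodic perturbations, and to \cite{GS} for monotone data.

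General bounded data were studied by Gallay and Scheel \cite{GS}. They proved that $\omega_0(u_0)$ is compact, connected, invariant and chain recurrent. For Burgers' equation they constructed a solution whose limit set contains a merger of two shocks. Every compact connected chain recurrent flow is conjugate to a limit set of \emph{some} flow \cite{FrS}, and they asked whether each such set of entire solutions is a limit set of \eqref{eq} itself \cite[Section 3]{GS}. They also conjectured that each bounded entire solution of Burgers' equation occurs in some limit set, asked whether different mergers can occur in the same one, and suggested that mergers should be rare in time. We know of no later progress on these questions, even for Burgers' equation. In this paper we answer them for every strictly convex flux.

\vspace{0.3cm}

A limit set can be made large by placing pieces of data at widely separated scales, as in \cite{VZ,GS}. This does not suffice to produce a \emph{prescribed} set, because the solution must also stay near that set during all the transitions. The main difficulty comes from standing shocks. The position of such a shock has to be controlled up to $o(1)$, while its amplitude is changed by waves that arrive from both infinities over longer and longer times.

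Our approach has parallels in the work of Yuan and Yuan \cite{YY} on the inviscid equation, which builds on the invariants of Liu \cite{Liu} and the divides of Dafermos \cite{Da}. There a comparison argument glues the solution to two far-field solutions. Each far field carries a time-invariant quantity, the value of the primitive of $u-\bar u$ on a line of speed $f'(\bar u)$, and the difference of the two invariants shifts the shock. We use a similar shift as a control. With viscosity the primitive on such a line is no longer invariant, but a suitable exponential average over neighboring lines almost is (Lemma \ref{Lem-inv}). This gives a viscous gluing principle (Proposition \ref{Prop-glue}). By modulating the invariants at the two infinities, we can then steer the solution along any smooth path of standing shocks and through a large class of mergers (Proposition \ref{Prop-steer}). Finally, we show that these two kinds of motion approximate every connected chain recurrent set.

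\vspace{0.3cm}

The theorems are stated in Section 2. Section 3 contains the invariants and the gluing principle, and Section 4 the steering construction. The limit sets are characterized in Section 5, and the frequency of mergers is estimated in Section 6.

\section{Main results}

On bounded subsets of $L^\infty(\R)$, the topology of $L^\infty_{loc}(\R)$ is given by the distance
\[
d(v,w):=\|e^{-|x|}(v-w)\|_{L^\infty(\R)}.
\]
For a compact interval $K$, let $\cE(K)$ be the set of the functions $v(\cdot,0)$, where $v$ is an entire solution with values in $K$. Let $\cT(K)\subset\cE(K)$ consist of the constants and the viscous shocks, and let $\cS(K)\subset\cT(K)$ consist of the stationary ones.

A compact set $\Lambda\subset\cE(K)$ is \emph{invariant} if $S_t\Lambda=\Lambda$ for all $t\ge0$. It is \emph{chain transitive} if for all $v,w\in\Lambda$ and $\delta,T>0$ there are $m\ge1$, points $v=v_0,v_1,\dots,v_m=w$ in $\Lambda$ and times $t_j\ge T$ such that
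\[
d(S_{t_j}v_j,v_{j+1})<\delta,\quad 0\le j<m.
\]
It is \emph{chain recurrent} if this holds whenever $v=w$. A compact invariant set is chain transitive if and only if it is connected and chain recurrent; see \cite{Co} or \cite[Proposition 5.3]{Be}.

\begin{Thm}\label{Thm-main}
A set $\Lambda\subset L^\infty(\R)$ equals $\omega_0(u_0)$ for some $u_0\in L^\infty(\R)$ if and only if it is a nonempty, compact, connected, invariant and chain recurrent subset of $\cE(K_0)$ for some compact interval $K_0$.
\end{Thm}

\begin{Cor}\label{Cor}
For every compact interval $K_0$ there exists $u_0\in L^\infty(\R)$ such that $\omega_0(u_0)=\cE(K_0)$.
\end{Cor}

\begin{Thm}\label{Thm-rare}
Suppose that $u_0$ takes values in a compact interval $K$. Then for each $\e>0$ there is a constant $C$, independent of $T$, such that
\begin{equation}\label{upper}
\big|\{t\in[1,T]:\ \dist(S_tu_0,\cS(K))\ge\e\}\big|\le C\log T,\quad T\ge2.
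\end{equation}
Moreover, for every flux there are $K$, $u_0$ with values in $K$, and $\e,c>0$, such that for all large $T$,
\begin{equation}\label{lower}
\big|\{t\in[1,T]:\ \dist(S_tu_0,\cT(K))\ge\e\}\big|\ge c\log T.
\end{equation}
\end{Thm}

The necessity in Theorem \ref{Thm-main} is due to \cite{GS}; the new part is the sufficiency. By Corollary \ref{Cor}, all the mergers with values in $K_0$ can occur in one limit set. Replacing $f(u)$ by $f(u)-su$ gives the same results in any frame of constant speed $s$. A larger limit set, in which arbitrary translations in $x$ are allowed, is also considered in \cite{GS}. It contains $\omega_0(u_0)$, but we do not characterize it here.

\section{Preliminaries}

Each of our theorems will involve $f$ only on a compact interval chosen in advance. After changing $f$ outside that interval, we may assume that
\begin{equation}\label{H}
\ka:=f''/2\quad\text{satisfies}\quad c\le\ka\le C,\quad|\ka'|\le C\quad\text{on }\R.
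\end{equation}
Here and below, $c$ and $C$ are positive constants that may change from line to line.

A \emph{potential} of a bounded solution $u$ is a function $U$ with
\[
U_x=u,\qquad U_t+f(U_x)=U_{xx}.
\]
It is called \emph{entire} if $u$ is entire. We use the following standard facts. Potentials obey the comparison principle, and a bound $U_{xx}\le M$ with $M\ge0$ persists forward in time. All derivatives of $u$ are bounded after a unit time, in terms of $\|u\|_{L^\infty}$. For uniformly bounded data, $S_tu_0$ depends continuously on $u_0\in L^\infty_{loc}$, locally uniformly in $t>0$; see \cite[Section 3]{GS}. By \eqref{ole}, entire potentials are concave in $x$.

An entire solution is determined by its value at $t=0$. Indeed, the difference of two of them, divided by $\cosh x$, is a function $w\in H^2$ with $|w_t-w_{xx}|\le C(|w|+|w_x|)$, to which the backward uniqueness theorem of \cite{LM} applies. Thus $S_t$ is a flow on the compact set $\cE(K)$.

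\vspace{0.3cm}

We now define the invariants. For $\tau>0$ we use interchangeably the variables $y$ and $z$ related by $y=-\tau f'(z)$. With $f^*$ the Legendre transform of $f$, set
\begin{equation}\label{P}
P(y,\tau):=U(y,-\tau)+\tau f^*(-y/\tau)=U(y,-\tau)-zy-\tau f(z).
\end{equation}
This is the primitive of $u-z$ on the line $x=f'(z)t$, the quantity that is invariant on a divide in \cite{YY}. Define the measure
\[
m_\tau[U]:=\frac{e^{-\ka(z)P}}{\sqrt{4\pi\tau}}\,dy=\ka(z)\sqrt{\frac\tau\pi}\,e^{-\ka(z)P}\,dz,
\]
always regarded as a measure in $z$. For Burgers' equation its mass is exactly conserved, by the Cole--Hopf formula. We also write
\[
D(u,z):=f(u)-f(z)-f'(z)(u-z).
\]

\begin{Lem}\label{Lem-inv}
Let $U$ be a potential on $\R\times[-T,0]$, $T\ge2$, with $U_x\in K$, $U_{xx}\le M/T$ and $|U(0,0)|\le M$. Then for $1\le\tau\le\tau'\le T$ and $\varphi\in C_b^1(\R)$,
\begin{gather}
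P\ge-2M+c\tau\dist(z,K)^2,\label{coer}\\
c\le m_\tau(\R)\le C,\qquad|m_\tau(\varphi)-m_{\tau'}(\varphi)|\le C\|\varphi\|_{C^1}\tau^{-1/4},\label{inv}
\end{gather}
where the constants depend only on $f$, $K$ and $M$.
\end{Lem}

\begin{proof}
The derivative $\p_\tau-f'(z)\p_y$ annihilates $z$. Moreover $z_y=-1/(2\ka\tau)$, $P_y=u-z$, and
\begin{equation}\label{Peq}
(\p_\tau-f'(z)\p_y)P=D(u,z)-u_y=D(u,z)-P_{yy}+\frac1{2\ka\tau}.
\end{equation}
Integrating the first equality from $\tau=0$ with $z$ fixed gives \eqref{coer}. Hence $Q:=1+2M+P\ge1$. Since $P_{yy}=u_y-z_y\le C/\tau$, Taylor's formula yields
\begin{equation}\label{Py}
P_y^2\le CQ/\tau.
\end{equation}

Let $N(\tau):=m_\tau(\R)$. At a minimum point of $P(\cdot,\tau)$ one has $u=z$ and $P_{yy}\ge0$, so $P_\tau\le C/\tau$ by \eqref{Peq}. Also $P(0,1)\le C$, because $|U(0,-1)-U(0,0)|\le C$ by Duhamel's formula. Therefore $\min_yP\le C+C\log\tau$. Integrating over the points within $\sqrt\tau$ of a minimum point, we get
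\begin{equation}\label{Nlow}
N(\tau)\ge c\tau^{-C}.
\end{equation}
In particular $c\le N(1)\le C$, by \eqref{coer}.

Next we differentiate $m_\tau(\varphi)$, using \eqref{Peq} and $\p_yf'(z)=-1/\tau$. The terms that are multiples of $m_\tau(\varphi)/\tau$ cancel, and one integration by parts gives
\begin{align*}
\frac{d}{d\tau}m_\tau(\varphi)&=\int\ka\varphi\,(P_{yy}-D(u,z))\,dm_\tau\\
&=\int\Big\{\ka\varphi\,\big(\ka P_y^2-D(u,z)\big)+\frac{P_y}{2\ka\tau}\big((\ka\varphi)'-\ka\ka'\varphi P\big)\Big\}\,dm_\tau.
\end{align*}
By \eqref{H}, $|\ka P_y^2-D(u,z)|\le C|P_y|^3$. Thus \eqref{Py} implies
\[
\Big|\frac{d}{d\tau}m_\tau(\varphi)\Big|\le C\|\varphi\|_{C^1}\tau^{-3/2}\int Q^{3/2}\,dm_\tau.
\]
By \eqref{coer}, the set $\{Q>A\log(2\tau)\}$ contributes at most $C\tau^{1/2-cA}$ to the last integral. For a large fixed $A$ this is at most $CN(\tau)$, by \eqref{Nlow}. The complement contributes at most $C\log^{3/2}(2\tau)N(\tau)$. Hence
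\[
\Big|\frac{d}{d\tau}m_\tau(\varphi)\Big|\le C\|\varphi\|_{C^1}\tau^{-5/4}N(\tau).
\]
Taking $\varphi=1$ gives the first bound in \eqref{inv}, and the second follows.
\end{proof}

Let $U$ be an entire potential with $U_x\in K$. By Lemma \ref{Lem-inv}, the weak limit
\[
\mu[U]:=\lim_{\tau\to+\infty}m_\tau[U]
\]
exists, and it is a nonzero finite measure supported in $K$. Since \eqref{coer} and \eqref{inv} are uniform, $\mu[U]$ is continuous under locally uniform convergence of such potentials.

\begin{Lem}\label{Lem-uni}
For an entire potential $U$ and $x_0,t_0,a\in\R$,
\begin{equation}\label{tilt}
\mu[U(\cdot+x_0,\cdot+t_0)+a]=e^{-\ka(z)(a+zx_0-f(z)t_0)}\mu[U].
\end{equation}
Moreover, $U$ is determined by $\mu[U]$.
\end{Lem}

\begin{proof}
The measures $m_{\tau+t_0}[U(\cdot+x_0,\cdot+t_0)+a]$ and $m_\tau[U]$ involve the same function $U(\cdot,-\tau)$. For bounded $z$,
\[
(\tau+t_0)f^*\Big(\frac{x_0-y}{\tau+t_0}\Big)=\tau f^*\Big(-\frac y\tau\Big)+zx_0-f(z)t_0+O(\tau^{-1}),
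\]
and the two values of $z$ differ by $O(\tau^{-1})$. So the exponent $\ka P$ is replaced by
\[
\ka\,(P+a+zx_0-f(z)t_0)+O((1+|P|)/\tau).
\]
The set $\{P>\sqrt\tau\}$ is negligible for both measures, and \eqref{tilt} follows.

Suppose that $\mu[U]=\mu[V]=\mu$. By \eqref{tilt} and \eqref{inv},
\[
c\le\int e^{\ka(z)(U(x,t)-zx+f(z)t)}\,d\mu(z)\le C\quad\text{for all }(x,t),
\]
and the same holds for $V$. Hence $U-V$ is bounded. Let $a:=\sup(U-V)$, approached along $(x_n,t_n)$. Translate both potentials by $(x_n,t_n)$ and subtract $U(x_n,t_n)$ from both. A subsequence converges to entire potentials $\bar U,\bar V$ with $\mu[\bar U]=\mu[\bar V]$, and $\bar U-\bar V$ attains its maximum $a$ at the origin. The strong maximum principle gives $\bar U=\bar V+a$ for $t\le0$. Then $\mu[\bar U]=e^{-\ka a}\mu[\bar V]$, so $a=0$. Thus $U\le V$, and by symmetry $U=V$.
\end{proof}

\begin{Lem}\label{Lem-conv}
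Let $T_n\to\infty$, and let $U_n$ be potentials for $t\ge-T_n$ with uniformly bounded slopes and $\p_x^2U_n\le M/T_n$. If $m_{T_n}[U_n]\to\mu\ne0$ weakly, then $U_n$ converges locally uniformly to an entire potential with measure $\mu$. The same is true for entire potentials with uniformly bounded slopes and $\mu[U_n]\to\mu\neq0$.
\end{Lem}

\begin{proof}
Lemma \ref{Lem-inv}, applied to $U_n-U_n(0,0)$, gives $c\le\int e^{\ka U_n(0,0)}dm_{T_n}[U_n]\le C$. So $U_n(0,0)$ is bounded, and a subsequence converges to an entire potential $U$. For fixed $\tau$ we have $m_\tau[U_n]\to m_\tau[U]$ by \eqref{coer}. Then \eqref{inv} gives $\mu[U]=\mu$, and Lemma \ref{Lem-uni} shows that the whole sequence converges. The second case is proved in the same way.
\end{proof}

We come to the gluing principle. Let $T_n\to\infty$ and $W_{j,n}\in C^{1,1}(\R)$, $1\le j\le J$. We make the following assumption.
\begin{itemize}
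\item[(W)] $T_n\|W_{j,n}''\|_{L^\infty}\to0$. The function $P_{j,n}(y):=W_{j,n}(y)+T_nf^*(-y/T_n)$, which is uniformly convex for large $n$, has its minimum $a_{j,n}$ at $y=-T_nf'(z_{j,n})$. Here $z_{j,n}\to z_j$ with $z_1,\dots,z_J$ distinct, and $a_{j,n}\to a_j\in(-\infty,+\infty]$ with some $a_j$ finite.
\end{itemize}

\begin{Prop}\label{Prop-glue}
Assume (W), and let $U_n$ be potentials for $t\ge-T_n$ with slopes in $K$, with $P_n$ given by \eqref{P}. Suppose that there are $\delta_0,c_0>0$ and a closed set $G$, containing all the points $-f'(z_j)$ in its interior, such that for large $n$,
\begin{align}
U_n(y,-T_n)&=\min_jW_{j,n}(y)&&\text{if }\dist(y/T_n,G)\le\delta_0,\label{g1}\\
P_n(y,T_n)&\ge c_0T_n&&\text{if }y/T_n\notin G.\label{g2}
\end{align}
Then $U_n$ converges locally uniformly to an entire potential with measure
\[
\mu=\sum_je^{-\ka(z_j)a_j}\delta_{z_j}.
\]
\end{Prop}

\begin{proof}
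Comparing second derivatives in $y$, we find that, uniformly in $z$,
\begin{equation}\label{Pj}
P_{j,n}=a_{j,n}+(1+o(1))\,T_nD(z_{j,n},z).
\end{equation}
At each $z$, all but at most one of the $P_{j,n}$ exceed $cT_n$. So Laplace's method gives
\begin{equation}\label{lap}
\ka\sqrt{T_n/\pi}\,\exp\big(-\ka\min_jP_{j,n}\big)\,dz\to\mu.
\end{equation}
The set where $y/T_n\notin G$ makes no contribution to this limit.

Write $U_n^0:=U_n(\cdot,-T_n)$, and let $\tilde U_n$ be its mollification at the scale $\delta T_n$, so that $|\tilde U_n-U_n^0|\le C_0\delta T_n$. Let $\chi_n(y):=\chi(y/T_n)$, where $0\le\chi\le1$ has bounded derivatives, equals $1$ on $G$, and is supported in the open $\delta_0$-neighborhood of $G$. Fix $\delta<c_0/(4C_0)$ and set
\[
V_n^\pm:=\chi_nU_n^0+(1-\chi_n)(\tilde U_n\pm C_0\delta T_n).
\]
Then $V_n^-\le U_n^0\le V_n^+$. These functions have uniformly bounded slopes, and $(V_n^\pm)''\le M/T_n$ for some $M$, by \eqref{g1}.

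The function \eqref{P} associated with $V_n^\pm$ equals $\min_jP_{j,n}$ when $y/T_n\in G$, and it is at least $c_0T_n/2$ elsewhere. It also grows like $T_nz^2$ for large $|z|$, since the slopes are bounded. Hence the measures $m_{T_n}$ of $V_n^\pm$ have the limit \eqref{lap}. By Lemma \ref{Lem-conv}, the two potentials with data $V_n^\pm$ at $t=-T_n$ converge to the same entire potential, whose measure is $\mu$. The comparison principle places $U_n$ between them.
\end{proof}

These results provide coordinates on $\cE(K)$. For Burgers' equation they are given by Widder's representation \cite{Wi,Ka}, as developed in \cite[Section 5]{GS}.

Proposition \ref{Prop-glue} with $G=\R$ and $W_{j,n}=z_jy+T_nf(z_j)+a_j$ shows that each nonzero finitely supported measure on $K$ is the measure of an entire potential with slopes in $K$. By Lemma \ref{Lem-conv}, so is each nonzero finite measure $\nu$ on $K$. There is a unique $a$ for which $e^{-\ka a}\nu$ is a probability measure. We call this the \emph{normalization} $[\nu]$; it depends continuously on $\nu$.

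By Lemma \ref{Lem-uni} and compactness, $\cE(K)$ is therefore homeomorphic to the set $\cP(K)$ of probability measures on $K$. We identify the two sets from now on. By \eqref{tilt}, the flow becomes
\begin{equation}\label{flow}
\mu_t=[e^{t\ka f}\mu]=e^{\ka(tf-\theta(t))}\mu,
\end{equation}
where $\theta(t)$ is fixed by the normalization. We use this notation for any nonzero finite $\mu$. We call $f(z)$ the \emph{level} of $z$. The equilibria are the measures carried by a single level.

Differentiating the identity $\mu_t(K)=1$ gives
\begin{equation}\label{Lyap}
\theta'(t)=H(\mu_t):=\frac{\int\ka f\,d\mu_t}{\int\ka\,d\mu_t},\qquad
\theta''(t)=\frac{\int\ka^2(f-\theta')^2\,d\mu_t}{\int\ka\,d\mu_t}.
\end{equation}
So $H$ increases strictly along each nonconstant orbit. Hence the backward and forward limit sets $\alpha(\mu)$ and $\omega(\mu)$ are connected sets of equilibria. Their levels are $\min_{\supp\mu}f$ and $\max_{\supp\mu}f$ respectively, since otherwise the mass in \eqref{flow} would be unbounded.

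\section{Steering from the two infinities}

In this section we show that changing the data far from the origin makes the solution follow prescribed arcs in $\cP(K)$.

Let $K_0$ be a compact interval. We choose $K$, containing $K_0$ in its interior, before making the modification \eqref{H}.
\begin{itemize}
\item[i)] If $f'$ has a zero $z_0$, take $K=\{f\le h^*\}$ with $h^*$ large, and set $\Sigma:=\{+,-\}$.
\item[ii)] Otherwise take any such $K$, and let $\Sigma$ consist of the sign of $f'$.
\end{itemize}
Let $I$ be the interior of $f(K)$. For $h\in I$ and $\sigma\in\Sigma$, let $z_\sigma(h)$ be the point of $K$ of level $h$ at which $f'$ has the sign $\sigma$. This state travels to the origin from the half-line $\sigma y<0$.

An equilibrium is called \emph{regular} if it has the form
\begin{equation}\label{reg}
e=\sum_{\sigma\in\Sigma}e^{-\ka(z_\sigma(h))a_\sigma}\delta_{z_\sigma(h)},\qquad h\in I,\ a_\sigma\in\R.
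\end{equation}
Regular equilibria are dense among the equilibria. In case i) they are standing shocks, centered at $(a_--a_+)/(z_+-z_-)$, which is the analogue of the shift formula in \cite{YY}.

We say that $u_0$ is \emph{of type} $e$ if it takes values in $K$ and has a primitive $U_0$ such that, for some $r>0$,
\begin{equation}\label{type}
U_0(y)=z_\sigma(h)y+a_\sigma\quad\text{for }\sigma y\le-r,\ \sigma\in\Sigma.
\end{equation}

An \emph{elementary arc} from $e$ to $e'$ is a compact set of one of the following two kinds.
\begin{itemize}
\item[(1)] A \emph{slow arc} is a path $(e_s)_{0\le s\le1}$ of regular equilibria from $e$ to $e'$, whose parameters $h(s),a_\sigma(s)$ are smooth and are constant near $s=0$ and $s=1$.
\item[(2)] A \emph{merger arc} is the closure of the orbit of a finitely supported measure $\nu$ that is not an equilibrium, has all its levels in $I$, and has an atom $z_\sigma$ for every $\sigma\in\Sigma$ on both its lowest and its highest level. Here $e$ and $e'$ are the normalized parts of $\nu$ on these two levels, so that $\nu_{-\infty}=e$ and $\nu_{+\infty}=e'$.
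\end{itemize}

\begin{Lem}\label{Lem-up}
Assume (W), with $z_j\in K$ and $f'(z_j)\ne0$. Let $U_n$ have slopes in $K$, and suppose that $U_n(y,-T_n)=\min_jW_{j,n}(y)$ for $\sigma y\le-r_n$, $\sigma\in\Sigma$, where $r_n=o(T_n)$. Then the conclusion of Proposition \ref{Prop-glue} holds.
\end{Lem}

\begin{proof}
Take $G=\{\xi:\sigma\xi\le-\delta\text{ for some }\sigma\in\Sigma\}$ and $\delta_0=\delta/2$, with $\delta$ small. Then \eqref{g1} holds. By \eqref{Pj}, we have $P_n(-\sigma\delta T_n,T_n)\ge c_1T_n$ for large $n$, with $c_1$ independent of small $\delta$. Since $\p_yP_n=u_n-z$ is bounded for $|y|\le T_n$, it follows that $P_n\ge(c_1-C\delta)T_n$ for $|y|\le\delta T_n$. This proves \eqref{g2} in case i).

In case ii), $\sigma y\ge0$ implies $\sigma f'(z)\le0<\sigma f'(u_n)$. So $\sigma\p_yP_n>0$ there, and \eqref{g2} follows as well.
\end{proof}

\begin{Prop}\label{Prop-steer}
Let $\Gamma$ be an elementary arc from $e$ to $e'$, and let $u_0$ be of type $e$. For large $L$ there are data $u_0^L$ of type $e'$, equal to $u_0$ on $[-cL,cL]$, such that:
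\begin{enumerate}
\item $\dist(S_{t_n}u_0^{L_n},\Gamma)\to0$ whenever $L_n\to\infty$ and $t_n\to\infty$;
\item for each $v\in\Gamma$ there are times $t(L)\to\infty$ with $S_{t(L)}u_0^L\to v$ as $L\to\infty$.
\end{enumerate}
\end{Prop}

\begin{proof}
In both cases we change the primitive $U_0$ only on the half-lines in \eqref{type}. We denote by $U^L$ the potential with the new data $U_0^L$.

\emph{Merger arcs.} Write $\nu=\sum_je^{-\ka(z_j)a_j}\delta_{z_j}$ and $\ell_j(y,t):=z_jy-f(z_j)t+a_j$. We enlarge $r$, and add an $L$-dependent constant to $U_0$. Then on the half-lines in \eqref{type}, $U_0$ is the minimum of those $\ell_j(\cdot,-L)$ that have the lowest level. On these half-lines set
\[
U_0^L:=\min_j\ell_j(\cdot,-L),
\]
with the minimum over all $j$. The planes of higher level do not attain this minimum for $|y|\le cL$. For $\sigma y$ very negative, it is attained by the plane of highest level and sign $\sigma$. Hence $u_0^L=u_0$ on $[-cL,cL]$, and $u_0^L$ is of type $e'$.

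Given $L_n,t_n\to\infty$, pass to a subsequence with $t_n-L_n\to s\in[-\infty,+\infty]$. Let $b_n:=\min_j\ell_j(0,t_n-L_n)$. We apply Lemma \ref{Lem-up} with
\[
T_n=t_n,\qquad U_n=U^{L_n}(\cdot,t_n+\cdot)-b_n,\qquad W_{j,n}=\ell_j(\cdot,-L_n)-b_n.
\]
Here $z_{j,n}=z_j$ and $a_{j,n}=\ell_j(0,t_n-L_n)-b_n$. The normalization of the limit measure is $\nu_s$, so $S_{t_n}u_0^{L_n}\to\nu_s$. This proves (1). For (2) take $t(L)=L+s$, $L/2$ or $2L$.

\emph{Slow arcs.} Extend $h(s)$ and $a_\sigma(s)$ by constants to $s\in\R$. For $t>0$ put
\[
s(t):=\frac{\log t}{\log L}-1,\qquad b(t):=\int_0^th(s(t'))\,dt',\qquad w_\sigma(t):=a_\sigma(s(t))-b(t).
\]
We construct data on $\sigma y<0$ whose inviscid potential equals $w_\sigma(t)$ at the origin. Let
\[
\zeta_\sigma(t):=z_\sigma(-w_\sigma'(t)),\qquad y_\sigma(t):=-tf'(\zeta_\sigma(t)).
\]
The function $\zeta_\sigma$ is constant for $t\le L$ and for $t\ge L^2$, and
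\[
|\zeta_\sigma(t)-z_\sigma(h(s(t)))|+t|\zeta_\sigma'(t)|\le C/\log L.
\]
Thus $c\le-\sigma y_\sigma'\le C$ for large $L$, and we can define $W_\sigma^L$ on $\sigma y<0$ by
\begin{equation}\label{Wdef}
W_\sigma^L(y_\sigma(t)):=w_\sigma(t)+tf(\zeta_\sigma(t))+\zeta_\sigma(t)y_\sigma(t).
\end{equation}
Differentiating gives $(W_\sigma^L)'(y_\sigma)=\zeta_\sigma\in K$. Hence $|y\,(W_\sigma^L)''(y)|\le C/\log L$.

For $t\le L$, \eqref{Wdef} equals $z_\sigma(h(0))y+a_\sigma(0)$. For $t\ge L^2$, it equals $z_\sigma(h(1))y+a_\sigma(1)$ plus a constant \emph{independent of} $\sigma$. So, setting $U_0^L:=W_\sigma^L$ for $\sigma y\le-r$, we obtain data of type $e'$ that agree with $u_0$ on $[-cL,cL]$.

Given $L_n,t_n\to\infty$, we may assume that $s(t_n)\to s\in[-\infty,+\infty]$. Let $T_n=t_n$ and $r_n=r+t_n/\sqrt{\log L_n}$. Let $W_{\sigma,n}$ equal $W_\sigma^{L_n}+b(t_n)$ on $\sigma y\le-r_n$, continued affinely as a $C^1$ function. Then $T_n\|W_{\sigma,n}''\|_{L^\infty}\le C/\sqrt{\log L_n}$. By \eqref{Wdef}, assumption (W) holds with
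\[
z_{\sigma,n}=\zeta_\sigma(t_n),\qquad a_{\sigma,n}=a_\sigma(s(t_n)).
\]
In case i) we have $W_{+,n}(0)-W_{-,n}(0)=O(r_n)$ and $W_{+,n}'-W_{-,n}'\ge c$. So $W_{\sigma,n}$ is the smaller of the two functions for $\sigma y\le-Cr_n$. Lemma \ref{Lem-up}, applied to $U^{L_n}(\cdot,t_n+\cdot)+b(t_n)$, gives $S_{t_n}u_0^{L_n}\to e_s$. This proves (1), and $t(L)=L^{1+s}$ gives (2).
\end{proof}

\section{Characterization of the limit sets}

In this section we approximate chain transitive sets by elementary arcs and prove Theorem \ref{Thm-main}. We keep the notation of Section 4.

We use the following uniform continuity of \eqref{flow}, together with its mirror image for $t\le0$.
\begin{itemize}
\item[(U)] Let $\nu^n\to\nu$ be finite measures supported in $\{f=h\}\cup\{f\le h-\delta\}$ for some fixed $h$ and $\delta>0$, with $\nu(\{f=h\})>0$. Then $\nu^n_t\to\nu_t$ uniformly for $t\ge0$, and hence uniformly for $t\ge-R$, for each $R$.
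\end{itemize}
Indeed, $\nu_t^n=[e^{t\ka(f-h)}\nu^n]$, and $e^{t\ka(f-h)}$ converges uniformly on that closed set as $t\to+\infty$.

To attach an arbitrary orbit to elementary arcs, we add atoms on nearby levels. A single pair of atoms would displace a standing shock by a fixed amount during the transition, because $\ka$ generally differs on its two sides. Binomial weights remove this effect.

\begin{Lem}\label{Lem-small}
Let $e$ be an equilibrium of level $h\in I$, and let $\e>0$. There is a finitely supported measure $\rho^+$, with levels in $I\cap(h,\infty)$ and with an atom $z_\sigma$ for every $\sigma\in\Sigma$ on its highest level, such that the orbit of $e+\rho^+$ stays within $\e$ of $e$. The analogous statement holds for a measure $\rho^-$ with levels below $h$.
\end{Lem}

\begin{proof}
Write $e=\sum_\sigma p_\sigma\delta_{z_\sigma(h)}$ with $p_\sigma\ge0$, and let $\ka_\sigma:=\ka(z_\sigma(h))$. Given a small $\gamma>0$, choose positive integers $n_\sigma$ such that the numbers $M_\sigma:=n_\sigma/\ka_\sigma$ differ by at most $\gamma$. For small $\delta$, positive for $\rho^+$ and negative for $\rho^-$, set
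\[
\rho:=\sum_\sigma\sum_{k=1}^{n_\sigma}(p_\sigma+\gamma)\binom{n_\sigma}{k}\delta_{z_\sigma(h+\delta k/n_\sigma)}.
\]
In $(e+\rho)_t$, the weight of the atom $(\sigma,k)$ is multiplied by $e^{\ka X_{\sigma,k}}$, where
\[
X_{\sigma,k}=sk/n_\sigma-\vartheta,\qquad s=\delta t,\qquad\vartheta=\theta(t)-ht.
\]
Each mass is at most $1$, so $X_{\sigma,k}\le C_\gamma$ for $k\ge1$. Replacing $\ka$ by $\ka_\sigma$ therefore changes each mass by at most $C_\gamma|\delta|$, uniformly in $t$. By the binomial formula, the total mass of the atoms of sign $\sigma$ is
\begin{equation}\label{side}
(p_\sigma+O(\gamma))\,e^{\ka_\sigma(g(M_\sigma,s)-\vartheta)}+O(C_\gamma|\delta|),\qquad g(M,s):=M\log(1+e^{s/M}),
\end{equation}
where the term $O(\gamma)$ lies in $[0,\gamma]$.

A direct computation gives $0\le\p_Mg\le\log2$. So $g(M_\sigma,s)-\vartheta=X+O(\gamma)$, with $X$ independent of $\sigma$. The masses \eqref{side} add up to $1$. This first bounds $X$ from above, and then gives
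\[
\sum_\sigma p_\sigma e^{\ka_\sigma X}=1+O(\gamma+C_\gamma|\delta|).
\]
Hence $X=O(\gamma+C_\gamma|\delta|)$, and \eqref{side} equals $p_\sigma+O(\gamma+C_\gamma|\delta|)$ for all $t$. The atoms of sign $\sigma$ lie within $O(|\delta|)$ of $z_\sigma(h)$. It remains to take $\gamma$ small and then $\delta$ small.
\end{proof}

\begin{Lem}\label{Lem-orbit}
Suppose that $\mu\in\cP(K_0)$ is not an equilibrium, and let $\e>0$. There is a merger arc in the $\e$-neighborhood of the orbit of $\mu$ that starts within $\e$ of $\alpha(\mu)$, passes within $\e$ of $\mu$, and ends within $\e$ of $\omega(\mu)$.
\end{Lem}

\begin{proof}
Let $h_0<h_1$ be the extreme levels of $\supp\mu$. Then $h_1\in I$. Choose $t_n^\pm\to\pm\infty$ with $\mu_{t_n^\pm}\to e^\pm$, and let $\theta$ be the function in \eqref{flow} for $\mu$. We distinguish two cases.

\begin{itemize}
\item[i)] $h_0\in I$. Take $\rho^\pm$ from Lemma \ref{Lem-small} for $e^\pm$ and $\e/4$, and set
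\[
\nu^n:=\mu+\sum_\pm e^{\ka(\theta(t_n^\pm)-t_n^\pm f)}\rho^\pm.
\]
Then $\nu_t^n$ is the normalization of
\[
\mu_t+\sum_\pm e^{\ka((t-t_n^\pm)f-\theta(t)+\theta(t_n^\pm))}\rho^\pm.
\]
We have $h_0\le\theta'\le h_1$, while the levels of $\rho^+$ lie above $h_1$ and those of $\rho^-$ below $h_0$. So for $t_n^-\le t\le t_n^+$ the two added terms have mass $O(e^{-c|t-t_n^\pm|})$. Consequently, for a large $R$ independent of $n$, the measure $\nu_t^n$ is within $\e/2$ of $\mu_t$ for $t_n^-+R\le t\le t_n^+-R$.

Moreover $\nu^n_{t_n^\pm}\to[e^\pm+\rho^\pm]$. By (U), for large $n$, $\nu^n_t$ is within $\e/2$ of $e^+$ for all $t\ge t_n^+-R$, and within $\e/2$ of $e^-$ for all $t\le t_n^-+R$.

Fix such an $n$, and replace the term $\mu$ in $\nu^n$ by a nearby measure with finite support in $\supp\mu$. By (U), the orbit changes by less than $\e/4$, uniformly in $t\in\R$. Its closure is the required arc.

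\item[ii)] $h_0\notin I$. Then $h_0=f(z_0)$ with $f'(z_0)=0$, and $\alpha(\mu)=\{\delta_{z_0}\}$. Repeat the construction without $\rho^-$. For large $n$, the measure $\nu=\nu^n$ has the stated approximation properties with $\e/2$, and $\nu_t\to\delta_{z_0}$ as $t\to-\infty$.

There is $\gamma>0$ such that each probability measure with $H<h_0+\gamma$ lies within $\e/2$ of $\delta_{z_0}$. Choose $R$ with $H(\nu_{-R})<h_0+\gamma$. Replace the term $\mu$ in $\nu$ by a nearby finitely supported measure with levels in $(h_0,h_1]$ and with both signs on its lowest level. For $t\ge-R$ the orbit changes little, by (U). For $t\le-R$ the new orbit has $H<h_0+\gamma$, by \eqref{Lyap}. Its closure is the required arc.\qedhere
\end{itemize}
\end{proof}

The next step is a variant of Conley's attractor argument \cite{Co}.

\begin{Prop}\label{Prop-chain}
Let $\Lambda\subset\cP(K_0)$ be nonempty, compact, invariant and chain transitive. Then there are elementary arcs $\Gamma_k$ from $e_k$ to $e_{k+1}$, $k\ge0$, such that
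\begin{equation}\label{limsup}
\bigcap_{m\ge0}\overline{\bigcup_{k\ge m}\Gamma_k}=\Lambda.
\end{equation}
\end{Prop}

\begin{proof}
Let $\Lambda_*$ be the set of equilibria in $\Lambda$, and fix $\e>0$. There is $\delta=\delta(\e)\in(0,\e)$ such that any two regular equilibria at distance less than $2\delta$ are joined by a slow arc of diameter less than $\e$. To see this, interpolate the level and the weights linearly. If both endpoints converge to one equilibrium, then so does the whole arc, and the claim follows by compactness.

An \emph{$\e$-path} is a finite concatenation of elementary arcs contained in the $2\e$-neighborhood of $\Lambda$. For $p,q\in\Lambda_*$, write $p\rightsquigarrow q$ if each regular equilibrium within $\delta$ of $p$ is joined by an $\e$-path to each regular equilibrium within $\delta$ of $q$. By the choice of $\delta$, it suffices to check this for one pair. The relation is transitive, and it holds when $d(p,q)<\delta$. By Lemma \ref{Lem-orbit} and the connectedness of limit sets, it also holds when $p\in\alpha(\mu)$ and $q\in\omega(\mu)$ for some $\mu\in\Lambda$, through a path passing within $\delta$ of $\mu$.

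We claim that $p\rightsquigarrow q$ for all $p,q\in\Lambda_*$. Fix $p$, and let
\[
A:=\{q\in\Lambda_*:p\rightsquigarrow q\},\qquad B:=\Lambda_*\setminus A.
\]
Suppose that $B\ne\emptyset$. Then $\dist(A,B)\ge\delta$, so both sets are compact. Also, $\alpha(\mu)\subset A$ implies $\omega(\mu)\subset A$ for $\mu\in\Lambda$.

Let $Y$ be the set of the points $q\in A$ for which there are $\mu^n\in\Lambda$ and $s_n\ge0$ with $\mu^n\to q$ and $\dist(\mu^n_{s_n},B)\to0$. This set is closed. Suppose that it is nonempty, and take $q\in Y$ maximizing $H$. Let $t_n\in(0,s_n)$ be the first time at which $\dist(\mu^n_t,A)=\delta/2$. Since $q$ is an equilibrium, $t_n\to\infty$. Along a subsequence, $\mu^n_{t_n}\to\nu\in\Lambda\setminus\Lambda_*$, and $\dist(\nu_t,A)\le\delta/2$ for $t\le0$. Hence $\alpha(\nu)\subset A$, and so $\omega(\nu)\subset A$.

The orbit of $\nu$ does not meet $B$, so $s_n-t_n\to\infty$. A diagonal argument then gives $\omega(\nu)\subset Y$. But $H>H(\nu)\ge H(q)$ on $\omega(\nu)$, a contradiction. Thus $Y=\emptyset$. Consequently there is $\eta>0$ such that no forward orbit in $\Lambda$ starting within $\eta$ of $A$ comes within $\eta$ of $B$.

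By compactness, there is $T$ such that each orbit in $\Lambda$ comes within $\eta/2$ of $\Lambda_*$ during $[0,T]$. Call $\mu\in\Lambda$ \emph{good} if its orbit comes within $\eta$ of $A$ during $[0,T]$. If $\mu$ is good and $t\ge T$, the orbit of $\mu_t$ cannot come within $\eta$ of $B$. So it comes within $\eta/2$ of $A$ during $[0,T]$. By uniform continuity, all points of $\Lambda$ within a fixed distance of $\mu_t$ are then good. Hence a chain that starts at $p$, with times at least $T$ and small jumps, contains only good points. No point of $B$ is good. This contradicts chain transitivity and proves the claim.

Now fix $p\in\Lambda_*$, let $\e_m\to0$, and choose regular equilibria $\hat e_m$ within $\min\{\delta(\e_{m-1}),\delta(\e_m)\}$ of $p$. By the claim and Lemma \ref{Lem-orbit}, there is an $\e_m$-path from $\hat e_m$ to $\hat e_{m+1}$ that passes within $\e_m$ of each point of a finite $\e_m$-net of $\Lambda$. Concatenating these paths gives \eqref{limsup}.
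\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
For $u_0\in L^\infty(\R)$, the set $\omega_0(u_0)$ is nonempty, bounded, compact, connected, invariant and chain recurrent by \cite[Proposition 3.2]{GS}.

Conversely, let $\Lambda$ have the stated properties, and take the arcs $\Gamma_k$ of Proposition \ref{Prop-chain}. We construct data $u_0^k$ of type $e_k$ and times $T_k\le t_k\le T_{k+1}-1$ by induction. Start with any $u_0^0$ of type $e_0$, and $T_0=1$.

Given $u_0^k$ and $T_k$, apply Proposition \ref{Prop-steer} to $u_0^k$ and $\Gamma_k$. By part (1), there is $t_k\ge T_k$ such that, for all large $L$, the data $u_0^{k+1}:=(u_0^k)^L$ satisfy
\[
\dist(S_tu_0^{k+1},\Gamma_k)\le2^{-k}\quad\text{for all }t\ge t_k.
\]
By continuous dependence and part (2), we can fix $L$ so large that also
\begin{itemize}
\item $u_0^{k+1}=u_0^k$ on $[-k,k]$;
\item $d(S_tu_0^{k+1},S_tu_0^k)\le2^{-k}$ for $1\le t\le t_k$;
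\item $S_tu_0^{k+1}$ comes within $2^{-k}$ of every point of $\Gamma_k$ during a bounded interval $[t_k,T_{k+1}]$, with $T_{k+1}\ge t_k+1$.
\end{itemize}

The data $u_0^k$ converge locally to a function $u_0$ with values in $K$. In particular, the modification of $f$ outside $K$ does not affect $S_tu_0$. On $[t_k,t_{k+1}]$ we have $d(S_tu_0,S_tu_0^{k+1})\le2^{-k}$. Therefore the Hausdorff distance between $\{S_tu_0:t_k\le t\le t_{k+1}\}$ and $\Gamma_k$ is at most $2^{1-k}$. By \eqref{limsup}, $\omega_0(u_0)=\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The Dirac masses form a connected set of equilibria in $\cP(K_0)$, and each equilibrium is joined to one of them by a segment of equilibria. So the equilibria form a compact connected set of fixed points, which is chain transitive. Every orbit has its backward and forward limit sets in this set. Hence $\cP(K_0)$ is chain transitive, and Theorem \ref{Thm-main} applies.
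\end{proof}

\section{Frequency of mergers}

In this section we prove Theorem \ref{Thm-rare}. The upper bound rests on an analogue of \eqref{ole} in the time variable.

\begin{Lem}\label{Lem-tt}
Let $U$ be a potential for $t\ge0$ with slopes in $K$. Then $U_{tt}\le C/t$ for all $x\in\R$ and $t\ge2$.
\end{Lem}

\begin{proof}
Fix $x_0\in\R$ and $T\ge1$, and let $V(x,t):=U(x_0+x,T+t)-U(x_0,T)$. All derivatives of $V$ of positive order are bounded for $t\ge0$, and $V_{xx}\le C/T$ by \eqref{ole}. The function $V^\lambda:=\lambda^{-1}V(\lambda x,\lambda^2t)$ solves
\[
V^\lambda_t+\lambda f(V^\lambda_x)=V^\lambda_{xx}.
\]
Let $Y$ and $Z$ be its first and second derivatives in $\lambda$ at $\lambda=1$. Then
\begin{gather*}
Z_t+f'Z_x-Z_{xx}=-2f'Y_x-f''Y_x^2\le(f')^2/f''\le C,\\
Z(x,0)=2V-2xV_x+x^2V_{xx}\le C(T+x^2/T).
\end{gather*}
Since $Z$ grows at most quadratically in $x$, we can compare it with $C_1e^{C_2t/T}(T+x^2/T)$ for large $C_1,C_2$. This gives $Z(0,T)\le CT$. At the point $(0,T)$ we have
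\[
Z=2V-2TV_t+4T^2V_{tt},\qquad|V|+T|V_t|\le CT.
\]
Hence $U_{tt}(x_0,2T)\le C/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-rare}]
The flux through the origin,
\[
F(t):=-U_t(0,t)=(f(u)-u_x)(0,t),
\]
is bounded for $t\ge1$. By Lemma \ref{Lem-tt}, $F'\ge-C/t$ for $t\ge2$. Therefore
\begin{equation}\label{TV}
\int_2^T|F'(t)|\,dt\le C\log T.
\end{equation}

We claim that there are $c,t_0>0$ such that $F'(t)\ge c$ whenever $t\ge t_0$ and $\dist(S_tu_0,\cS(K))\ge\e$. Otherwise, a limit of time translates of $U$ gives an entire potential $V$ with $V_x(\cdot,0)\notin\cS(K)$ and $V_{tt}(0,0)\ge0$. Lemma \ref{Lem-tt} implies $V_{tt}\le0$ everywhere, and
\[
(\p_t+f'(V_x)\p_x-\p_x^2)V_{tt}=-f''(V_x)V_{xt}^2\le0.
\]
By the strong maximum principle, $V_{tt}=0$ for $t\le0$. Then $V_{xt}=0$ for $t\le0$, so $V_x$ is stationary, a contradiction. The claim and \eqref{TV} give \eqref{upper}.

It remains to prove \eqref{lower}. Using the symmetry $(x,u)\mapsto(-x,-u)$ if necessary, we can choose $z_3<z_2<z_1$ with $f'>0$ on $K:=[z_3,z_1]$. Take $A$ so large that $f'(K)\subset(1/A,A)$, and let
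\[
T_k:=A^{2k},\qquad g(\xi):=\min_j\,(z_j\xi+f(z_j)).
\]
Define $u_0(y):=g'(y/T_k)$ for $-AT_k\le y<-T_k/A$, $k\ge1$, and $u_0:=z_3$ elsewhere.

We apply Proposition \ref{Prop-glue} to $U(\cdot,T_k+\cdot)$, with suitable constants subtracted. We take $W_{j,k}=z_jy+T_kf(z_j)$, so that $a_j=0$. For $G$ we take a compact interval in $(-A,-1/A)$ containing $-f'(K)$ in its interior. Then \eqref{g1} holds. Condition \eqref{g2} holds at the endpoints of $G$ by \eqref{Pj}. It extends beyond them, because $P_y=u-z$ is negative to the left of $G$ and positive to its right. Hence
\[
S_{T_k+t}u_0\to(\delta_{z_1}+\delta_{z_2}+\delta_{z_3})_t\quad\text{uniformly for }0\le t\le1.
\]

By \eqref{tilt}, the function $f(z)-sz$ is constant on the support of the measure of a travelling wave of speed $s$. So $\cT(K)$ is contained in the closed set of measures supported on at most two points. The limit above has a positive distance from this set. Thus there is $\e>0$ such that $\dist(S_tu_0,\cT(K))\ge\e$ on $[T_k,T_k+1]$ for all large $k$, which proves \eqref{lower}.
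\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} M.~Bena\"im, \emph{Dynamics of stochastic approximation algorithms}, S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709, Springer, 1999, 1--68.

\bibitem{Co} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{Da} C.~M. Dafermos, \emph{Large time behavior of periodic solutions of hyperbolic systems of conservation laws}, J. Differential Equations \textbf{121} (1995), 183--202.

\bibitem{FrS} J.~E. Franke and J.~F. Selgrade, \emph{Abstract $\omega$-limit sets, chain recurrent sets, and basic sets for flows}, Proc. Amer. Math. Soc. \textbf{60} (1976), 309--316.

\bibitem{FS} H.~Freist\"uhler and D.~Serre, \emph{$L^1$ stability of shock waves in scalar viscous conservation laws}, Comm. Pure Appl. Math. \textbf{51} (1998), 291--301.

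\bibitem{GS} Th.~Gallay and A.~Scheel, \emph{Viscous shocks and long-time behavior of scalar conservation laws}, Commun. Pure Appl. Anal. \textbf{23} (2024); arXiv:2306.13341.

\bibitem{IO} A.~M. Il'in and O.~A. Oleinik, \emph{Asymptotic behavior of solutions of the Cauchy problem for some quasilinear equations for large values of time}, Mat. Sb. \textbf{51(93)} (1960), 191--216.

\bibitem{Ka} U.~P. Karunathilake, \emph{A representation theorem for certain solutions to Burgers' equation}, Ph.D. thesis, University of Minnesota, 2007.

\bibitem{LM} J.-L. Lions and B.~Malgrange, \emph{Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques}, Math. Scand. \textbf{8} (1960), 277--286.

\bibitem{Liu} T.-P. Liu, \emph{Invariants and asymptotic behavior of solutions of a conservation law}, Proc. Amer. Math. Soc. \textbf{71} (1978), 227--231.

\bibitem{Se} D.~Serre, \emph{Solutions globales $(-\infty<t<+\infty)$ des syst\`emes paraboliques de lois de conservation}, Ann. Inst. Fourier \textbf{48} (1998), 1069--1091.

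\bibitem{VZ} J.~L. V\'azquez and E.~Zuazua, \emph{Complexity of large time behaviour of evolution equations with bounded data}, Chinese Ann. Math. Ser. B \textbf{23} (2002), 293--310.

\bibitem{Wi} D.~V. Widder, \emph{The role of the Appell transformation in the theory of heat conduction}, Trans. Amer. Math. Soc. \textbf{109} (1963), 121--134.

\bibitem{XYY} Z.~Xin, Q.~Yuan and Y.~Yuan, \emph{Asymptotic stability of shock profiles and rarefaction waves under periodic perturbations for 1-D convex scalar viscous conservation laws}, Indiana Univ. Math. J. \textbf{70} (2021); arXiv:1902.09772.

\bibitem{YY} Q.~Yuan and Y.~Yuan, \emph{On Riemann solutions under different initial periodic perturbations at two infinities for 1-d scalar convex conservation laws}, J. Differential Equations \textbf{268} (2020); arXiv:1907.13043.

\end{thebibliography}

\end{document}
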